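\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\numberwithin{equation}{section}

\newcommand{\de}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A short proof for the fully nonlinear Signorini problem]
{A short proof of the $C^{1,\alpha}$ estimate for the fully nonlinear Signorini problem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Fern\'andez-Real's theorem that solutions to the fully
nonlinear thin obstacle problem satisfy a local $C^{1,\alpha}$ estimate up to the
obstacle, from both sides. We only estimate first order tangential differences of
the solution. Semiconvexity, symmetrisation and the jump of the normal derivative
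play no role.

The proof does not use convexity of the operator, and it applies to $C^{1,\beta}$
obstacles for every $\beta\in(0,1]$.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to derive the $C^{1,\alpha}$ estimate for the fully
nonlinear Signorini problem directly from the basic theory of uniformly elliptic
equations.

In the Signorini, or thin obstacle, problem, a supersolution of an elliptic
equation must stay above a function $\varphi$ given on a hypersurface, and it
solves the equation wherever it does not touch $\varphi$. In local form the
problem reads
\begin{equation}
\label{eq.thin}
\left\{\begin{array}{rcll}
F(D^2u)&=&0&\text{ in } B_1\setminus\{x_n=0,\ u=\varphi\},\\
F(D^2u)&\le&0&\text{ in } B_1,\\
u&\ge&\varphi&\text{ on } B_1\cap\{x_n=0\}.
\end{array}\right.
\end{equation}
Here $B_1\subset\R^n$, the function $u$ is continuous, and the first two lines
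hold in the viscosity sense. The operator is uniformly elliptic: there are
constants $0<\lambda\le\Lambda$ such that, for all symmetric matrices $M,N$ with
$N\ge0$,
\begin{equation}
\label{eq.F}
\lambda\|N\|\le F(M+N)-F(M)\le\Lambda\|N\|,\qquad\text{and}\qquad F(0)=0.
\end{equation}

For the Laplacian, Caffarelli \cite{Caf79} showed that solutions are
$C^{1,\alpha}$ on each side of $\{x_n=0\}$, and Athanasopoulos and Caffarelli
\cite{AC04} reached the sharp exponent $\alpha=1/2$. Milakis and Silvestre
\cite{MS08} carried Caffarelli's method over to convex $F$ in the symmetric case.
Fern\'andez-Real \cite{Fer16} then obtained a local estimate for every convex $F$
and every solution, with $\varphi\in C^{1,1}$. The free boundary and the optimal
regularity were later studied in \cite{RS17, CFR21}.

The proofs in \cite{Caf79, MS08, Fer16} share one scheme, which has also been
applied to parabolic and oblique problems \cite{Cha19, BC25}. One shows that $u$
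is semiconvex in the tangential directions, and uses this to control the normal
derivative. In \cite{Fer16}, semiconvexity comes from a Bernstein argument for
approximating thick obstacle problems with smoothed operators. A change of
variables and a symmetrisation then give the decay of the jump of $u_{x_n}$ at the
free boundary, and a compactness argument with a second iteration transfers this
decay to $u$. Both the Bernstein argument and the symmetrisation use the convexity
of $F$.

We prove the following without any of these steps. The case of convex $F$ and
$\beta=1$ is \cite[Theorem 1.1]{Fer16}. To our knowledge, the nonconvex case is new.

\begin{thm}
\label{thm.main}
Assume \eqref{eq.F}, and let $\varphi\in C^{1,\beta}$ with $\beta\in(0,1]$. Every
viscosity solution $u$ of \eqref{eq.thin} belongs to
$C^{1,\alpha}(\overline{B_{1/2}^+})$ and to $C^{1,\alpha}(\overline{B_{1/2}^-})$, and
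\[
\|u\|_{C^{1,\alpha}(\overline{B_{1/2}^+})}+\|u\|_{C^{1,\alpha}(\overline{B_{1/2}^-})}
\le C\left(\|u\|_{L^\infty(B_1)}+\|\varphi\|_{C^{1,\beta}(B_1\cap\{x_n=0\})}\right).
\]
The constants $\alpha>0$ and $C$ depend only on $n$, $\lambda$, $\Lambda$, and $\beta$.
\end{thm}

To describe the proof, take $\varphi=0$ and a direction $e$ parallel to
$\{x_n=0\}$. The function $(u_e)^+$ is a subsolution across the obstacle. It is at
most $C/|x_n|$, so it lies in $L^{1/2}$, and therefore it is bounded. Suppose now
that the tangential gradient is bounded by $1$ and that the origin is a contact
point. Then $u(0)=0\le u(-e/4)$, so $u_e$ cannot be close to $1$ along the whole
segment from $-e/4$ to $0$. A quadratic barrier gives the same conclusion on a
parallel segment at a fixed height, and the weak Harnack inequality yields
$u_e\le1-\theta$ in $B_{1/2}$. Iterating, we find that the restriction of $u$ to
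$\{x_n=0\}$ is $C^{1,\alpha}$. What remains is a Dirichlet problem in each half ball.

Several of these ingredients are borrowed. That $(u_e)^\pm$ are subsolutions is
classical for the Laplacian; see \cite[Chapter 9]{PSU12}. For equations in
divergence form, Frehse \cite{Fre77} and Uraltseva \cite{Ura87} estimated first
derivatives directly, by energy methods; see also \cite{DS21}. Bounding a
subsolution that has a majorant singular on a hyperplane is an old device for
subharmonic functions \cite{Dom57}. Reducing the supremum of the gradient from one
scale to the next is familiar from the $p$-Laplacian \cite{Eva82}. The passage from
tangential to full regularity through the Dirichlet problem is used for the Neumann
problem in \cite{MS06}. The step that we believe to be new is the argument with the
two segments, Lemma~\ref{lem.key}.

As in \cite{Fer16}, the local estimate gives one in general domains.

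\begin{cor}
\label{cor.main}
Assume \eqref{eq.F}. Let $D\subset\R^n$ be a bounded domain, $K\Subset D$, and
$K^\pm=K\cap\{\pm x_n>0\}$. If $u\in C(\overline D)$ solves \eqref{eq.thin} with
$D$ in place of $B_1$, and $u=g$ on $\de D$, then
\[
\|u\|_{C^{1,\alpha}(\overline{K^+})}+\|u\|_{C^{1,\alpha}(\overline{K^-})}
\le C\left(\|g\|_{L^\infty(\de D)}+\|\varphi\|_{C^{1,\beta}(D\cap\{x_n=0\})}\right),
\]
with $\alpha$ as in Theorem~\ref{thm.main} and $C=C(n,\lambda,\Lambda,\beta,D,K)$.
\end{cor}

We use the following notation. Points of $\R^n$ are written $x=(x',x_n)$, the
hyperplane $H=\{x_n=0\}$ is identified with $\R^{n-1}$, and
\[
B_r^*=B_r\cap H,\qquad B_r^\pm=B_r\cap\{\pm x_n>0\},\qquad
\Delta=\{x\in B_1^*:u(x)=\varphi(x)\}.
\]
A \emph{tangential direction} is a unit vector $e\in H$, and $\nabla'$ is the
gradient in $x'$. Once $e$ is fixed, we write $u_e=\de_eu$ and
\[
D_hu(x)=\frac{u(x+he)-u(x)}{h},\qquad h>0.
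\]
We denote by $\M^\pm$ the Pucci operators with constants $\lambda/n$ and $\Lambda$.
Thus, if $M$ has eigenvalues $\mu_i$, then
$\M^+(M)=\Lambda\sum_i\mu_i^+-\frac\lambda n\sum_i\mu_i^-$ and $\M^-(M)=-\M^+(-M)$.
A constant is \emph{universal} if it depends only on $n$, $\lambda$, and $\Lambda$.
Finally,
\[
K_0=\|u\|_{L^\infty(B_1)}+\|\varphi\|_{C^{1,\beta}(B_1^*)}.
\]

Section~\ref{sec.2} lists the results we quote and bounds $\nabla'u$.
Section~\ref{sec.3} contains the decay estimate at contact points and the proofs of
Theorem~\ref{thm.main} and Corollary~\ref{cor.main}.

\section{Tangential Lipschitz estimate}
\label{sec.2}

\subsection{Preliminaries}
We quote four standard facts. None of them involves an obstacle, and they hold for
every $F$ satisfying \eqref{eq.F}. All functions are continuous, and differential
inequalities are meant in the viscosity sense. The domains differ from those in the
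references only by scaling and covering.

\medskip
\noindent\textbf{(A) Differences} \cite[Theorem 5.3]{CC95}.
If $F(D^2v)\ge0$ and $F(D^2w)\le0$ in an open set, then $\M^+(D^2(v-w))\ge0$ in
that set.

\medskip
\noindent\textbf{(B) Local maximum principle and weak Harnack inequality}
\cite[Theorem 4.8]{CC95}.
Let $0<r<R$ and $v\ge0$ in $B_R$. For a universal $p>0$ and
$C=C(n,\lambda,\Lambda,r,R)$,
\begin{align}
\label{eq.lmp}
\M^+(D^2v)\ge0\ \text{ in }B_R\quad&\Longrightarrow\quad
\sup_{B_r}v\le C\Big(\int_{B_R}v^{1/2}\Big)^2,\\
\label{eq.wh}
\M^-(D^2v)\le0\ \text{ in }B_R\quad&\Longrightarrow\quad
\Big(\int_{B_r}v^p\Big)^{1/p}\le C\inf_{B_r}v.
\end{align}

\medskip
\noindent\textbf{(C) Interior estimates}
\cite[Corollary 5.7 and Proposition 4.10]{CC95}.
If $F(D^2w)=0$ in $B_r(x)$, then $w\in C^1(B_r(x))$ and
\begin{equation}
\label{eq.grad}
|\nabla w(x)|\le\frac Cr\,\|w\|_{L^\infty(B_r(x))}.
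\end{equation}
Moreover, for every unit vector $e$, every $c\in\R$, and every $y\in B_{r/2}(x)$,
\begin{equation}
\label{eq.ks}
|w_e(y)-w_e(x)|\le C\Big(\frac{|y-x|}{r}\Big)^{\alpha_0}\|w_e-c\|_{L^\infty(B_r(x))}.
\end{equation}
Here $C$ and $\alpha_0\in(0,1)$ are universal. Inequality \eqref{eq.ks} is the
limit as $h\downarrow0$ of the Krylov--Safonov estimate for $D_hw-c$, which applies
by (A).

\medskip
\noindent\textbf{(D) Dirichlet problem} \cite[Proposition 2.2]{MS06}; see also
\cite[Theorems 1.1 and 1.4]{SS14}.
Let $\gamma\in(0,1)$. If $w\in C(\overline{B_{2/3}^+})$ solves $F(D^2w)=0$ in
$B_{2/3}^+$ and $w(\cdot,0)\in C^{1,\gamma}(B_{2/3}^*)$, then
$w\in C^{1,\alpha}(\overline{B_{1/2}^+})$ and
\[
\|w\|_{C^{1,\alpha}(\overline{B_{1/2}^+})}\le
C\left(\|w\|_{L^\infty(B_{2/3}^+)}+\|w(\cdot,0)\|_{C^{1,\gamma}(B_{2/3}^*)}\right),
\]
where $\alpha\in(0,\gamma]$ and $C$ depend only on $n$, $\lambda$, $\Lambda$, and
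$\gamma$. The same holds in the lower half ball, since reflection preserves the
class \eqref{eq.F}.

\subsection{Lipschitz estimate}
By (C), a solution of \eqref{eq.thin} is $C^1$ in $B_1\setminus\Delta$. To work
across $\Delta$ we use difference quotients.

\begin{lem}
\label{lem.sub}
Let $u$ solve \eqref{eq.thin}, let $e$ be a tangential direction, and let $k$ be a
constant with $\varphi_e\le k$ in $B_1^*$. If $r+h<1$, then $v=\max\{D_hu,k\}$
satisfies $\M^+(D^2v)\ge0$ in $B_r$.
\end{lem}

\begin{proof}
Consider the open set $V=\{x\in B_r:D_hu(x)>k\}$. If $x\in V\cap H$, then
\[
u(x+he)>u(x)+kh\ge\varphi(x)+kh\ge\varphi(x+he).
\]
If $x\in V\setminus H$, then $x+he\notin H$. In both cases $x+he\notin\Delta$, so
$u(\cdot+he)$ solves the equation in $V$. Since $u$ is a supersolution everywhere,
(A) gives $\M^+(D^2v)\ge0$ in $V$. At a point of $B_r\setminus V$ the function $v$
takes its minimum value $k$. A test function touching $v$ from above there has a
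local minimum, so its Hessian is nonnegative.
\end{proof}

\begin{prop}
\label{prop.lip}
If $u$ solves \eqref{eq.thin}, then $|\nabla'u|\le CK_0$ in $B_{7/8}\setminus H$,
with $C$ universal.
\end{prop}

\begin{proof}
For $x\in B_{31/32}\setminus H$, estimate \eqref{eq.grad} with $r=|x_n|/64$ gives
$|\nabla u(x)|\le CK_0/|x_n|$. Fix a tangential direction $e$ and $h<1/32$. Since
$x_n$ is constant along the segment from $x$ to $x+he$,
\[
v:=\max\{D_hu,K_0\}\le\frac{CK_0}{|x_n|}\quad\text{in }B_{15/16}\setminus H.
\]
By Lemma~\ref{lem.sub} and \eqref{eq.lmp},
\[
\sup_{B_{7/8}}v\le CK_0\Big(\int_{B_1}|x_n|^{-1/2}\,dx\Big)^2\le CK_0.
\]
Letting $h\downarrow0$ we get $u_e\le CK_0$ in $B_{7/8}\setminus H$, for every
tangential direction $e$.
\end{proof}

\section{$C^{1,\alpha}$ estimate}
\label{sec.3}

\subsection{Regularity for $\nabla'u$ at contact points}
The next lemma is the main step. It assumes no bound on $u$ or on $u_{x_n}$.

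\begin{lem}
\label{lem.key}
There is a universal $\theta\in(0,1)$ with the following property. If $u$ solves
\eqref{eq.thin} and
\[
0\in\Delta,\qquad |\nabla'u|\le1\ \text{ in }B_1\setminus H,\qquad
|\nabla\varphi|\le\tfrac14\ \text{ in }B_1^*,
\]
then $|\nabla'u|\le1-\theta$ in $B_{1/2}\setminus H$.
\end{lem}

\begin{proof}
The bound on $\nabla'u$ gives
\begin{equation}
\label{eq.tanlip}
|u(x)-u(y)|\le|x-y|\quad\text{for }x,y\in B_1\text{ with }x_n=y_n;
\end{equation}
for $x_n=0$ this follows from the continuity of $u$. Fix a tangential direction $e$
and set
\[
W(x)=4\big(u(x)-u(x-e/4)\big),\qquad x\in\overline{B_{1/2}^+}.
\]
Then $W\le1$ by \eqref{eq.tanlip}, and $\M^+(D^2W)\ge0$ in $B_{1/2}^+$ by (A).
Since $u(0)=\varphi(0)$ and $u(-e/4)\ge\varphi(-e/4)$, we have $W(0)\le\frac14$.
Using \eqref{eq.tanlip} again,
\[
W(x)\le\tfrac14+8|x|\le\tfrac12+64|x|^2\quad\text{on }B_{1/2}^*.
\]

Let
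\[
P(x)=\tfrac12+64|x|^2+N(x_n-x_n^2),
\]
with $N>0$ universal and so large that $\M^+(D^2P)<0$. We have just seen that
$W\le P$ on the flat part of $\de B_{1/2}^+$, and on the curved part $W\le1\le P$.
By the definition of viscosity subsolution, $W-P$ has no interior maximum. Hence
$W\le P$ in $B_{1/2}^+$, and in particular
\[
W(\delta e_n)\le\tfrac34\quad\text{for a universal }\delta\in(0,\tfrac18).
\]

By the mean value theorem, $u_e(y)\le\frac34$ at some point $y=\delta e_n-se$ with
$0<s<\frac14$. The ball $B_\delta(y)$ is contained in $B_{1/2}^+$, where $u$ solves
the equation and $|u_e|\le1$. So \eqref{eq.ks}, with $c=0$, gives a universal
$\rho\in(0,\delta/4)$ such that
\begin{equation}
\label{eq.ball}
u_e\le\tfrac78\quad\text{in }B_{2\rho}(y).
\end{equation}

For $0<h<\rho$, consider
\[
v=1-\max\{D_hu,\tfrac14\}\quad\text{in }B_{3/4}.
\]
We have $v\ge0$ by \eqref{eq.tanlip}, $\M^-(D^2v)\le0$ by Lemma~\ref{lem.sub}, and
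$v\ge\frac18$ in $B_\rho(y)\subset B_{1/2}$ by \eqref{eq.ball}. The weak Harnack
inequality \eqref{eq.wh} gives $v\ge\theta$ in $B_{1/2}$, for a universal
$\theta\in(0,1)$. Letting $h\downarrow0$ we obtain $u_e\le1-\theta$ in
$B_{1/2}\setminus H$. As $e$ was an arbitrary tangential direction, the lemma follows.
\end{proof}

Fix $\gamma>0$ such that
\[
\gamma\le\min\{\alpha_0,\beta\}\qquad\text{and}\qquad 1-\theta\le2^{-\gamma}.
\]
From here on, constants may also depend on $\beta$.

\begin{prop}
\label{prop.decay}
Let $u$ solve \eqref{eq.thin} with $K_0\le1$, and let $z\in\Delta\cap B_{13/16}$. Then
\[
|\nabla'u(x)-\nabla\varphi(z)|\le C|x-z|^\gamma
\quad\text{for all }x\in B_{7/8}\setminus H.
\]
\end{prop}

\begin{proof}
Let $r_k=2^{-k-4}$, so that $B_{r_0}(z)\subset B_{7/8}$. By
Proposition~\ref{prop.lip} there is a universal $A\ge4$ such that
$|\nabla'u-\nabla\varphi(z)|\le Ar_0^\gamma$ in $B_{7/8}\setminus H$. The result
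follows, with $C=2A$, once we show that for all $k\ge0$
\begin{equation}
\label{eq.ind}
|\nabla'u-\nabla\varphi(z)|\le Ar_k^\gamma\quad\text{in }B_{r_k}(z)\setminus H.
\end{equation}
This holds for $k=0$. Assume it for some $k$, put
$\ell(x)=\nabla\varphi(z)\cdot x'$, and define
\[
\tilde u(x)=\frac{(u-\ell)(z+r_kx)}{Ar_k^{1+\gamma}},\qquad
\tilde\varphi(x)=\frac{(\varphi-\ell)(z+r_kx)}{Ar_k^{1+\gamma}}.
\]
Then $\tilde u$ solves \eqref{eq.thin} with obstacle $\tilde\varphi$ and operator
$M\mapsto t^{-1}F(tM)$, where $t=Ar_k^{\gamma-1}$. This operator satisfies
\eqref{eq.F} with the same constants. The origin is a contact point,
$|\nabla'\tilde u|\le1$ in $B_1\setminus H$ by \eqref{eq.ind}, and
$|\nabla\tilde\varphi|\le r_k^{\beta-\gamma}/A\le\frac14$ in $B_1^*$.
Lemma~\ref{lem.key} gives $|\nabla'\tilde u|\le2^{-\gamma}$ in
$B_{1/2}\setminus H$, which is \eqref{eq.ind} for $k+1$.
\end{proof}

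\subsection{Proof of Theorem~\ref{thm.main}}
It remains to combine Proposition~\ref{prop.decay} with the estimates (C) and (D).

\begin{proof}[Proof of Theorem~\ref{thm.main}]
The supremum of $|u|$ is only ever used on $B_{63/64}$, where it is finite, so
there is no loss in assuming $K_0<\infty$. Dividing $u$ and $\varphi$ by $K_0$ (the
case $K_0=0$ is trivial) and replacing $F$ by $K_0^{-1}F(K_0\,\cdot)$, we may take
$K_0=1$.

\medskip
\noindent\textbf{Step 1:} We show that
\begin{equation}
\label{eq.holder}
|\nabla'u(x)-\nabla'u(y)|\le C|x-y|^\gamma
\quad\text{for all }x,y\in B_{3/4}\setminus H.
\end{equation}
Let $d=\min\{\dist(x,\Delta),\frac1{16}\}>0$, with $\dist(x,\emptyset)=\infty$.
There is $q\in\R^{n-1}$ such that
\begin{equation}
\label{eq.q}
|\nabla'u(\xi)-q|\le C\big(d+|\xi-x|\big)^\gamma
\quad\text{for all }\xi\in B_{7/8}\setminus H.
\end{equation}
Indeed, if $d=\frac1{16}$ we take $q=0$ and use Proposition~\ref{prop.lip}.
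Otherwise there is $z\in\Delta\cap B_{13/16}$ with $|x-z|=d$, and we take
$q=\nabla\varphi(z)$ and use Proposition~\ref{prop.decay}.

If $|x-y|\ge d/2$, then \eqref{eq.holder} follows from \eqref{eq.q} at $\xi=x$ and
$\xi=y$. Suppose that $|x-y|<d/2$. The ball $B_d(x)$ does not meet $\Delta$, so $u$
solves the equation and is $C^1$ there. By \eqref{eq.q} and continuity,
$|\nabla'u-q|\le Cd^\gamma$ in all of $B_d(x)$. Applying \eqref{eq.ks} to each
component of $\nabla'u$, we get
\[
|\nabla'u(x)-\nabla'u(y)|\le C\Big(\frac{|x-y|}{d}\Big)^{\alpha_0}d^\gamma
\le C|x-y|^\gamma.
\]

\medskip
\noindent\textbf{Step 2:} By Proposition~\ref{prop.lip} and \eqref{eq.holder}, the
functions $u(\cdot,t)$ with $0<t<\frac14$ have $C^{1,\gamma}(B_{2/3}^*)$ norm at
most $C$. They converge uniformly to $u(\cdot,0)$ as $t\downarrow0$, and therefore
\[
\|u(\cdot,0)\|_{C^{1,\gamma}(B_{2/3}^*)}\le C.
\]
Since $F(D^2u)=0$ in $B_{2/3}^+$ and in $B_{2/3}^-$, the theorem follows by applying
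(D) in each half ball.
\end{proof}

We end with the estimate in general domains.

\begin{proof}[Proof of Corollary~\ref{cor.main}]
The function $u$ is a supersolution in $D$ and a solution outside the contact set,
so the maximum principle gives
$\|u\|_{L^\infty(D)}\le\|g\|_{L^\infty}+\|\varphi\|_{L^\infty}$. Let
$R=\frac12\dist(K,\de D)$ and $x\in K$. If $|x_n|<R/4$, we apply
Theorem~\ref{thm.main}, rescaled, in $B_R((x',0))$. Otherwise we apply (C) in
$B_{R/4}(x)$. In both cases we get the required bound in
$B_{R/8}(x)\cap\{\pm x_n>0\}$. Pairs of points at distance at least $R/8$ are
handled by the resulting bound on $|\nabla u|$.
\end{proof}

\end{document}
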